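# Pure symmetric automorphisms of graph products: presentations, finiteness properties and Dehn functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iveson gave a presentation for the pure symmetric outer automorphism group of a free product $G_1*\dots*G_n$. We extend it to every graph product of arbitrary groups over a finite graph, by constructing a contractible complex that also yields higher finiteness properties. We then show that for $n\ge5$ Iveson's presentation has exactly exponential Dehn function. The McCool groups of rank at least 4, and the outer automorphism groups of free products of at least five nontrivial finite groups, also have exponential Dehn function. In particular they are neither automatic nor CAT(0).

## 1. Introduction

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and put $n=|V|$. Let $G$ be the graph product of arbitrary nontrivial groups $G_v$, $v\in V$. This is their free product modulo the relations that adjacent vertex groups commute. Write $\operatorname{st}(v)$ for $v$ together with its neighbours.

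Let $\operatorname{PAut}(G)$ be the group of automorphisms sending each $G_v$ to a conjugate of itself, and let $\operatorname{POut}(G)=\operatorname{PAut}(G)/\operatorname{Inn}(G)$. We compose maps from right to left.

For $g\in G_v$ and a component $C$ of $\Gamma-\operatorname{st}(v)$, the *partial conjugation* $c_{v,C}(g)$ acts by $y\mapsto g^{-1}yg$ on $G_a$ for $a\in C$, and fixes the other vertex groups. Let $P$ be the group generated by the partial conjugations. Let $\Phi=\prod_v\operatorname{Aut}(G_v)$. For $g\in G_v$, let $\operatorname{ad}_v(g)\in\Phi$ act by $y\mapsto gyg^{-1}$ on $G_v$ and trivially on the other vertex groups.

### Previous results

**Free products.** Presentations of automorphism groups of free products go back to Fouxe-Rabinovitch [FR] and Gilbert [Gi]. McCool [Mc] presented $P$ for free groups. Iveson's main theorem [I] presents $\operatorname{POut}(G)$ for an arbitrary splitting $G_1*\dots*G_n$. Contractible complexes were constructed by McCullough–Miller [MM] and Guirardel–Levitt [GL].

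**Graph products.** Presentations are known when every $G_v$ is $\mathbb Z/2$ (Mühlherr [Mü]), when every $G_v$ is $\mathbb Z$ (Toinet [T], Koban–Piggott [KP]), and for restricted graphs [CRSV, GM]. For vertex groups $\mathbb Z$, contractible complexes were constructed by Ardaiz Galé–Martínez Pérez [AM] and Corrigan [Co]. For arbitrary graphs and vertex groups, the best results I know give generators only: Genevois–Martin [GM] for $\operatorname{PAut}(G)$, and Escalier–Horbez [EH] for $\operatorname{Aut}(G)$ under maximality assumptions on the decomposition.

**Dehn functions.** For $n\ge3$, the groups $\operatorname{Aut}(F_n)$ and $\operatorname{Out}(F_n)$ have exponential Dehn function [HV, BV, HM]. Lyman [L] asks for the Dehn function of the outer automorphism group of a free product. Cunningham [Cu] records as open whether $\operatorname{Out}(W_n)$ is CAT(0), where $W_n=(\mathbb Z/2)^{*n}$. The preprint [GK] states that the closely related palindromic automorphism groups have exponential Dehn function. It does not estimate the area of the loops it exhibits, and I do not use it.

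### New results

In the following relations, $C$ and $D$ are components of $\Gamma-\operatorname{st}(u)$ and $\Gamma-\operatorname{st}(v)$ respectively.

- **(R1)** $c_{u,C}(g)\,c_{u,C}(h)=c_{u,C}(gh)$.
- **(R2)** $[c_{u,C}(g),c_{v,D}(h)]=1$ if $u,v$ are adjacent, or if $C\ne D$, $v\notin C$ and $u\notin D$. Here $u=v$ is allowed.
- **(R3)** Suppose $v\in C$ and $u\notin D$. If $D\subseteq C$, then $[c_{u,C}(g),c_{v,D}(h)]=1$. Otherwise $D$ is also a component of $\Gamma-\operatorname{st}(u)$, and $[c_{u,C}(g)c_{u,D}(g),c_{v,D}(h)]=1$.
- **(R4)** The multiplication table of $\Phi$, and $\xi\,c_{u,C}(g)\,\xi^{-1}=c_{u,C}(\xi(g))$ for $\xi\in\Phi$.
- **(R5)** $\prod_C c_{u,C}(g)=\operatorname{ad}_u(g)$.

**Theorem A.** For every finite graph and all vertex groups, the partial conjugations with (R1)–(R3) present $P$. Adding the generators $\Phi$ and the relations (R4) presents $\operatorname{PAut}(G)$. Adding (R5) then presents $\operatorname{POut}(G)$.

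For an edgeless graph, the last statement is Iveson's theorem, up to conventions.

Put $V_0=\{v:\operatorname{st}(v)\ne V\}$.

**Theorem B.** The group $P$ acts cocompactly on a contractible simplicial complex, with simplex stabilisers that are finite direct products of groups $G_v$, $v\in V_0$. Moreover:

1. $P$ is of type $F_m$ if and only if $G_v$ is of type $F_m$ for every $v\in V_0$.
2. If all $G_v$ and $\operatorname{Aut}(G_v)$ are of type $F_m$, then so is $\operatorname{PAut}(G)$. If also $V_0=V$, then so is $\operatorname{POut}(G)$.
3. If all $G_v$ are finite, then $\operatorname{Aut}(G)$ has a finite-index subgroup with a finite classifying space, and $\operatorname{Out}(G)$ is of type $F_\infty$.

The Dehn function of a presentation, finite or not, assigns to $\ell$ the supremum of the areas of null words of length at most $\ell$. We use the usual equivalence of Dehn functions.

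**Theorem C.** Let $G=G_1*\dots*G_n$. Let $Q$ be $\operatorname{POut}(G)$ with $n\ge5$, or let $Q$ be $P$ or $\operatorname{PAut}(G)$ with $n\ge4$.

1. The presentation of $Q$ in Theorem A has Dehn function equivalent to $2^\ell$.
2. If $Q$ is finitely presented, its ordinary Dehn function is at least exponential. Thus $Q$ is never automatic or CAT(0).
3. If each $G_i$ is finite or infinite cyclic, then $Q$ is finitely presented with Dehn function equivalent to $2^\ell$.

By passing to finite-index overgroups, part 3 also covers the loop braid groups on $n\ge4$ loops, and $\operatorname{Out}(G)$ for a free product of $n\ge5$ finite groups. In particular, $\operatorname{Out}(W_n)$ is not CAT(0) for $n\ge5$. I do not determine the Dehn function of $\operatorname{POut}(G)$ for four free factors, or for general graphs.

**Credit for methods.** The contractibility proof follows the strategy of Culler–Vogtmann [CV] and McCullough–Miller [MM], with an inequality of Collins–Zieschang type [CZ]. The lower bound uses projections to minimal subtrees as in Handel–Mosher [HM], and loops modelled on those of Bridson–Vogtmann [BV]. The upper bound uses Stallings folds [St], in the spirit of Hatcher–Vogtmann [HV].

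## 2. Partitions and the complex $K$

### Preliminaries

A *letter of type $v$* is a nontrivial element of $G_v$. A word is *reduced* if any two letters of the same type $t$ are separated by a letter whose type is outside $\operatorname{st}(t)$.

We use two standard consequences of Green's normal form theorem [Gr].

- The number $|g|_t$ of letters of type $t$ in a reduced word for $g$ is the minimum over all words for $g$.
- The normaliser of $G_a$ is $\langle G_b:b\in\operatorname{st}(a)\rangle$. It contains the centraliser of every letter of type $a$.

By [GM, Theorem A], the group of automorphisms sending vertex groups to conjugates of vertex groups is generated by $P$ and the automorphisms that permute the vertex groups. The latter normalise $P$. Also, $P$ acts trivially on the quotient $\prod_vG_v$ of $G$, while $\Phi$ acts faithfully on it. Hence
$$\operatorname{PAut}(G)=P\rtimes\Phi. \tag{1}$$

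Let $u,v$ be distinct and nonadjacent, and let $D$ be a component of $\Gamma-\operatorname{st}(v)$ not containing $u$. Then $D$ misses $\operatorname{st}(u)$, so it lies in a component $C'$ of $\Gamma-\operatorname{st}(u)$. If $v\notin C'$, the symmetric argument gives $C'=D$. This proves the assertion about components in (R3). It also shows that $C\cap D=\varnothing$ in the nonadjacent case of (R2).

Relations (R1)–(R4) now follow by evaluating on each vertex group. For example, in (R3) both compositions send $y\in G_a$, $a\in D$, to $g^{-1}h^{-1}yhg$. In the same way, the inner automorphism $\iota_g:y\mapsto gyg^{-1}$ satisfies
$$\iota_g=\operatorname{ad}_u(g)\prod_Cc_{u,C}(g)^{-1}\qquad(g\in G_u). \tag{2}$$

For each pair $(v,C)$ choose $a\in C$. Given $\varphi\in P$, write $\varphi(G_a)=w^{-1}G_aw$, and let $\theta_{v,C}(\varphi)$ be the image of $w$ under the retraction $G\to G_v$. This is well defined because $v\notin\operatorname{st}(a)$. It is multiplicative because the retraction is $P$-invariant. We obtain a homomorphism
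$$\theta:P\to\prod_{(v,C)}G_v$$
sending $c_{v,C}(g)$ to $g$ in coordinate $(v,C)$ and to $1$ in all other coordinates.

### Moves and partitions

Add an isolated vertex $*$ to $\Gamma$. Put $Y_v=(V\cup\{*\})-\operatorname{st}(v)$, regarded as an induced subgraph. A *$v$-partition* is a partition of $Y_v$ into unions of components. The vertex $v$ is part of the data.

A function $f:Y_v\to G_v$ that is constant on components defines the *$v$-move*
$$\pi_v(f)=\prod_Cc_{v,C}\big(f(*)^{-1}f(C)\big).$$
The move $\alpha=\pi_v(f)$ determines $f$ up to left multiplication by a constant. So the partition $[\alpha]$ of $Y_v$ into level sets of $f$ is well defined.

For a $v$-partition $\mathcal B$, the functions constant on its blocks give a group of moves $U_{\mathcal B}\cong G_v^{|\mathcal B|-1}$. For $u\in V\cap Y_v$, let $\mathcal B^u$ be the union of the blocks not containing $u$. Note that $\mathcal B^u\cap\operatorname{st}(u)=\varnothing$.

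A $u$-partition $\mathcal A$ and a $v$-partition $\mathcal B$ *cross* if $u,v$ are distinct and nonadjacent and $\mathcal A^v\cap\mathcal B^u\ne\varnothing$. Otherwise they are *compatible*. For distinct nonadjacent $u,v$,
$$\mathcal A,\mathcal B\text{ are compatible}\iff\mathcal B^u\cup\{v\}\text{ lies in one block of }\mathcal A. \tag{3}$$

**Lemma 1.** If $\mathcal A,\mathcal B$ are compatible and $u\ne v$, then $U_{\mathcal A}$ and $U_{\mathcal B}$ commute. Each such commutation follows from a number of relations (R1)–(R3) bounded in terms of $n$.

*Proof.* If $u,v$ are adjacent, use (R2). Otherwise consider $\pi_u(f)\in U_{\mathcal A}$ and $\pi_v(g)\in U_{\mathcal B}$. By symmetry we may assume $*\notin\mathcal B^u$. Every nontrivial factor of $\pi_v(g)$ is then some $c_{v,D}(h)$ with $D\subseteq\mathcal B^u$.

Let $C$ be the component of $\Gamma-\operatorname{st}(u)$ containing $v$. By (3), $f$ is constant on $C\cup D$. By (R3), $c_{v,D}(h)$ commutes with the product of the one or two factors of $\pi_u(f)$ supported in $C\cup D$. By (R2), it commutes with the remaining factors. ∎

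A *system* is a pairwise compatible family $\sigma=(\sigma_v)_{v\in V}$, where $\sigma_v$ is a $v$-partition. Compatibility is preserved by coarsening. By (3), it is also preserved by taking common refinements at one vertex. So every pairwise compatible set of partitions consists of coarsenings of members of a single system.

By Lemma 1 and the map $\theta$, the groups $U_{\sigma_v}$ generate their direct product $U_\sigma$, and $\theta$ is injective on $U_\sigma$. Each $\alpha\in U_\sigma$ has the *standard word*
$$W(\alpha)=\prod_v\alpha_v,\qquad\alpha_v=\prod_Cc_{v,C}(\theta_{v,C}(\alpha)),$$
with factors in a fixed order. This word does not depend on $\sigma$. Consequently $U_\sigma\cap U_{\sigma'}=U_{\sigma\wedge\sigma'}$, where $\wedge$ denotes the finest common coarsening at each vertex.

By Lemma 1, for $\alpha,\beta\in U_\sigma$ the identity
$$W(\alpha)W(\beta)=W(\alpha\beta) \tag{4}$$
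follows from boundedly many relations (R1)–(R3). Their entries are coordinates of $\theta(\alpha)$, $\theta(\beta)$ and $\theta(\alpha\beta)$.

**Definition.** Let $K$ be the simplicial complex with vertex set $P$ whose simplices are the finite nonempty subsets of the cosets $\varphi U_\sigma$.

Every partial conjugation lies in some $U_\sigma$, so $K$ is connected.

### Uncrossing

Suppose a $u$-partition $\mathcal A$ crosses a $v$-partition $\mathcal B$, and put $Z=\mathcal A^v\cap\mathcal B^u$. A neighbour in $Y_v$ of a point of $Z$ lies in $\mathcal B^u\subseteq Y_u$, and hence also in $\mathcal A^v$. Thus $Z$ is a union of components of $Y_v$, and likewise of $Y_u$.

Form $\mathcal B'$ from $\mathcal B$ by moving $Z$ into the block of $u$. Form $\mathcal A'$ from $\mathcal A$ by moving $Z$ into the block of $v$. Discard empty blocks. Each of $\mathcal A',\mathcal B'$ is compatible with both $\mathcal A$ and $\mathcal B$.

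**Lemma 2.** If a $t$-partition $\mathcal C$ is compatible with $\mathcal B$ and crosses $\mathcal B'$, then $\mathcal C$ crosses $\mathcal A$ and $\mathcal C^u\subsetneq\mathcal B^u$. Consequently, a partition compatible with both $\mathcal A$ and $\mathcal B$ is compatible with both $\mathcal A'$ and $\mathcal B'$.

*Proof.* By (3), the set $E=\mathcal C^v\cup\{t\}$ lies in one block $B$ of $\mathcal B$, but not in one block of $\mathcal B'$. Hence $B\subseteq\mathcal B^u$, and $E$ meets both $Z$ and $B-Z$.

Since $E$ misses $\operatorname{st}(u)$, we have $u\in Y_t-\mathcal C^v$. Therefore $\mathcal C^u=\mathcal C^v\subseteq\mathcal B^u-\{t\}$. Now $B-Z$ lies in the block of $\mathcal A$ containing $v$, while $Z$ misses that block. So $\mathcal C$ crosses $\mathcal A$ by (3). The last statement follows by symmetry. ∎

## 3. The height function

Fix a letter $s_a$ of each type $a$. For $\varphi\in P$ put
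$$\operatorname{ht}(\varphi)=\sum_{a,t\in V}|\varphi^{-1}(s_a)|_t.$$

Then $\operatorname{ht}(\varphi)\ge n$. If equality holds, each $\varphi^{-1}(s_a)$ is a letter, and projecting to $\prod G_v$ shows that it is $s_a$. On $G_a$, the map $\varphi^{-1}$ is conjugation by some element. That element centralises $s_a$, so it normalises $G_a$. Thus $\varphi\in P\cap\Phi=1$. So the identity is the unique vertex of least height.

Fix $\varphi$, and write $\Delta(\alpha)=\operatorname{ht}(\varphi\alpha^{-1})-\operatorname{ht}(\varphi)$. This is the change in total length when $\alpha$ is applied to the elements $\varphi^{-1}(s_a)$.

**Lemma 3.**

(a) If $\alpha\in U_\sigma$, then $\Delta(\alpha)=\sum_v\Delta(\alpha_v)$.

(b) Let $\alpha,\beta$ be moves whose partitions $\mathcal A=[\alpha]$ and $\mathcal B=[\beta]$ cross. Then there are moves $\alpha',\beta'$ with $[\alpha']=\mathcal A'$, $[\beta']=\mathcal B'$ and
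$$\Delta(\alpha')+\Delta(\beta')\le\Delta(\alpha)+\Delta(\beta).$$

*Proof.* (a) A $v$-move, applied letter by letter, inserts only letters of type $v$. So it does not increase $|\cdot|_t$ for $t\ne v$. The same holds for its inverse, so it preserves $|\cdot|_t$. Since the $\alpha_v$ commute, we get $|\alpha(g)|_v=|\alpha_v(g)|_v$ for all $g$ and $v$. This proves (a).

(b) Fix reduced words for the elements $\varphi^{-1}(s_a)$, and put a dummy letter of type $*$ at both ends of each. A *$v$-gap* is a subword running from one letter with type in $Y_v$ to the next such letter. It contains at most one letter of type $v$. Let $x$ be that letter, or $x=1$ if there is none. Let $a,b$ be the types of the first and last letters.

Apply $\pi_v(f)$, normalised by $f(*)=1$, and collect the letters of type $v$ within each gap. This replaces $x$ by $f(a)xf(b)^{-1}$. After trivial entries are deleted, the word is reduced. For type $v$ the condition holds by construction. For $t\ne v$ it holds because the number of letters of type $t$ is already minimal.

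Say that $f$ *charges* the gap if $f(a)x\ne f(b)$. We have shown that $\Delta(\pi_v(f))$ is the number of charged gaps minus a constant independent of $f$. Being charged is unaffected by multiplying $f$ on the left by a constant. It is also unaffected by reading the gap backwards and inverting its letters.

Write $\alpha=\pi_u(f)$ and $\beta=\pi_v(g)$, now normalised by $f(v)=1$ and $g(u)=1$. Then $\mathcal A^v=\{f\ne1\}$ and $\mathcal B^u=\{g\ne1\}$. Obtain $f',g'$ by resetting $f,g$ to $1$ on $Z$. The moves $\alpha'=\pi_u(f')$ and $\beta'=\pi_v(g')$ have partitions $\mathcal A'$ and $\mathcal B'$.

Let $I$ be a $u$-gap charged by $f'$ but not by $f$. At least one end has type $a\in Z$; read $I$ from such an end. Since $x\ne f'(b)$, either $x\ne1$ or $b\in\mathcal A^v-Z$.

Let $J$ be the $v$-gap starting at the same letter and running in the same direction. If $x\ne1$, then $J$ ends no later than the letter $x$, because $u\in Y_v$. Otherwise it ends no later than $I$ does, because $\mathcal A^v\subseteq Y_v$. In both cases $J$ contains no letter of type $v$. The type of its last letter lies in $\operatorname{st}(u)$ or in $\mathcal A^v-Z$, hence outside $\mathcal B^u$. Therefore $J$ is charged by $g$ but not by $g'$.

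Exactly one end of $J$ has type in $Z$, so $J$ determines $I$. Thus the number of $u$-gaps that gain a charge is at most the number of $v$-gaps that lose one. The same holds with $u,v$ exchanged. Adding the two inequalities proves (b). ∎

## 4. Contractibility and the proofs of Theorems A and B

Call a simplex $\tau$ of $K$ *level* if all its vertices have the same height. Let $L(\tau)$ be the subcomplex of its link spanned by the vertices of smaller height.

**Proposition 4.** If a level simplex $\tau$ has a vertex $\varphi$ with $L(\varphi)\ne\varnothing$, then $L(\tau)$ is contractible.

*Proof.* Define $\Delta$ using $\varphi$. Let $\Sigma$ be the set of partitions $[\gamma_v]$, where $\varphi\gamma^{-1}\in\tau$ and $v\in V$. These are pairwise compatible. Put
$$R=\{[\beta]:\beta\text{ is a move},\ \Delta(\beta)<0,\ [\beta]\text{ is compatible with every member of }\Sigma\}.$$
Let $F$ be the finite flag complex on $R$ defined by compatibility.

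*Step 1: $L(\tau)\simeq F$.* Consider the systems $\sigma$ with $\tau\subseteq\varphi U_\sigma$. Let $L_\sigma$ be the full simplex on the elements of $\varphi U_\sigma$ lower than $\varphi$. Let $F_\sigma$ be the full simplex on the members of $R$ that coarsen a member of $\sigma$.

These form finite covers of $L(\tau)$ and $F$. In both covers, intersection corresponds to $\wedge$. By Lemma 3(a), $L_\sigma$ is nonempty exactly when $F_\sigma$ is. The covers therefore have the same nerve, and the nerve theorem applies.

*Step 2: $R\ne\varnothing$.* This is clear if some $\Delta(\gamma_v)<0$. Otherwise all $\Delta(\gamma_v)$ vanish, by Lemma 3(a) and because $\tau$ is level.

Since $L(\varphi)\ne\varnothing$, Lemma 3(a) gives a move $\alpha$ with $\Delta(\alpha)<0$. Choose one for which $\mathcal A=[\alpha]$ crosses the fewest members of $\Sigma$, and say it is a $u$-move. If it crosses none, we are done.

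Otherwise choose $\mathcal B\in\Sigma$ crossing $\mathcal A$ with $\mathcal B^u$ minimal. Write $\mathcal B=[\beta]$ with $\Delta(\beta)=0$. Lemma 3(b) gives $\Delta(\alpha')+\Delta(\beta')<0$. By Lemma 2, $\mathcal A'$ crosses fewer members of $\Sigma$ than $\mathcal A$ does. Hence $\Delta(\alpha')\ge0$, and so $\Delta(\beta')<0$. By Lemma 2 and the minimality of $\mathcal B^u$, the partition $\mathcal B'$ crosses no member of $\Sigma$. So $\mathcal B'\in R$.

*Step 3: $F$ is contractible.* Among the moves whose partition is compatible with all of $\Sigma$, choose $\alpha$ with $\Delta(\alpha)$ least. Say it is a $u$-move. By Step 2, $\mathcal A=[\alpha]\in R$. We delete the vertices of $F$ that cross $\mathcal A$, one at a time.

Among those not yet deleted, choose $\mathcal B$ with $\mathcal B^u$ minimal. Write $\mathcal B=[\beta]$ with $\Delta(\beta)<0$. By Lemma 2, $\mathcal A'$ and $\mathcal B'$ are compatible with all of $\Sigma$. Thus $\Delta(\alpha')\ge\Delta(\alpha)$, and Lemma 3(b) gives $\Delta(\beta')<0$. So $\mathcal B'\in R$. It has not been deleted, since it is compatible with $\mathcal A$.

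By Lemma 2 and minimality, every remaining vertex compatible with $\mathcal B$ is compatible with $\mathcal B'$. The link of $\mathcal B$ is therefore a cone, and deleting $\mathcal B$ preserves the homotopy type. After all the deletions, what remains is a cone with apex $\mathcal A$. ∎

**Theorem 5.** The complex $K$ is contractible.

*Proof.* Let $K_{\le N}$ be the subcomplex spanned by the vertices of height at most $N$. It is built from $K_{\le N-1}$ by attaching $\tau*L(\tau)$ along $\partial\tau*L(\tau)$, for the level simplices $\tau$ of height $N$ in order of dimension.

Call $\varphi$ a *sink* if $L(\varphi)=\varnothing$. If $\tau$ has a vertex that is not a sink, then $L(\tau)$ is contractible by Proposition 4. The attachment then preserves the homotopy type, and no vertex of $\tau$ is a sink.

Hence the sinks of height $N$ span a union $\Lambda_N$ of components of $K_{\le N}$, and the inclusion $K_{\le N-1}\sqcup\Lambda_N\to K_{\le N}$ is a homotopy equivalence. It follows that $K\simeq\bigsqcup_N\Lambda_N$. But $K$ is connected and $\Lambda_n=\{1\}$. ∎

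**Proof of Theorem A.** A null word in the partial conjugations gives an edge loop in $K$. Label each oriented edge $(\varphi,\varphi\alpha)$ by $W(\alpha)$. The label of the loop equals the given word modulo (R1). By (4), the label of every triangle is a consequence of (R1)–(R3). Since $K$ is simply connected, these relations present $P$. The other two presentations follow from (1) and (2). ∎

**Proof of Theorem B.** Let $\mathcal X$ be the order complex of the poset of cosets $\varphi U_\sigma$. For $\varphi\in P$, consider the subcomplex spanned by the cosets containing $\varphi$. These subcomplexes cover $\mathcal X$, with nerve $K$. Every nonempty intersection of them has a least element. So $\mathcal X$ is contractible.

There are finitely many systems, so $P$ acts cocompactly. The stabiliser of a chain fixes it pointwise and equals the stabiliser of its least coset, which is a conjugate of some $U_\sigma$.

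We use the following standard facts.

- A group acting cocompactly on a contractible complex with cell stabilisers of type $F_m$ is of type $F_m$ [Ge, §7.3].
- Type $F_m$ passes to extensions, and to quotients by normal subgroups of type $F_{m-1}$ [Ge, §7.2].
- Type $F_m$ passes to retracts and to graph products over finite graphs [A].

For $v\in V_0$, the maps $c_{v,C}$ and $\theta_{v,C}$ make $G_v$ a retract of $P$. Together with the action on $\mathcal X$, this proves part 1. Part 2 follows from (1), since $\operatorname{Inn}(G)\cong G$ when $V_0=V$.

If the vertex groups are finite, $P$ has finite index in $\operatorname{Aut}(G)$ by [GM, Theorem 3.16]. Its finite-index subgroup $\ker\theta$ acts freely and cocompactly on $\mathcal X$. The centre of $G$ is finite, so $\operatorname{Inn}(G)$ is of type $F_\infty$. This proves part 3. ∎

## 5. The exponential lower bound

From now on $G=G_1*\dots*G_n$, and we write $c_{i,j}$ for $c_{i,\{j\}}$. Let $T$ be the Bass–Serre tree with vertex set $G\sqcup\bigsqcup_iG/G_i$, with an edge $(g,i)$ joining $g$ to $gG_i$.

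Call a $G$-tree *admissible* if its edge stabilisers are trivial and its nontrivial vertex stabilisers are exactly the conjugates of the $G_i$. For $\psi\in\operatorname{PAut}(G)$, let $T_\psi$ be the analogue of $T$ for the splitting $\psi(G_1)*\dots*\psi(G_n)$. Up to equivariant isomorphism, it depends only on the outer class of $\psi$. It is unchanged by right multiplication by $\Phi$.

The trees $T_\psi$ and $T_{\psi c_{i,j}(g)}$ have a common admissible collapse: in each, collapse the orbit of edges at the vertex fixed by $\psi(G_i)$.

Assume first that $n\ge5$.

### A norm attached to each tree

Put $H=\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle\le G$. For $i=1,2,3$ choose a root of unity $\zeta_i\ne1$, whose order divides that of $s_i$ if the latter is finite. Let $H$ act affinely on $\mathbb C^2$ by
$$s_i\cdot x=z_i+\zeta_i(x-z_i),\qquad z_1=0,\quad z_2=(1,0),\quad z_3=(0,1).$$
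All linear parts are scalars of modulus one.

Let $\Omega$ be the set of $H$-conjugates of the three subgroups $\langle s_i\rangle$. Each $m\in\Omega$ has a unique fixed point $z(m)\in\mathbb C^2$. It also has a unique fixed vertex in any admissible tree $S$. Distinct members of $\Omega$ fix distinct vertices, because $H\cap G_i=\langle s_i\rangle$. We identify $\Omega$ with these *marked* vertices.

Two distinct marked vertices are *neighbours* if no other marked vertex lies between them. Let $\|\cdot\|_S$ be the norm on $\mathbb C^2$ whose unit ball is the closed absolutely convex hull of the vectors $z(m)-z(m')$, for neighbours $m,m'$. These vectors span $\mathbb C^2$, and the next proof shows that they form a bounded set.

**Lemma 6.** We have $|\det(x,y)|\le\|x\|_S\|y\|_S$. If $S'$ is an admissible collapse of $S$, then $\|\cdot\|_S\le\|\cdot\|_{S'}\le2\|\cdot\|_S$.

*Proof.* Let $S_H$ be the convex hull of $\Omega$ in $S$. By cyclic reduction, an element of $H$ conjugate in $G$ into a factor is conjugate in $H$ into some $\langle s_i\rangle$. So the unmarked vertices have trivial $H$-stabiliser.

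Since $H$ is generated by elliptic elements, $S_H/H$ is a tree. Lift it to a subtree $D$. Then $D$ has three marked vertices $m_1,m_2,m_3$, and $H$ is the free product of their stabilisers. Every edge of $S_H$ at an unmarked vertex of $D$ lies in $D$. Hence every pair of neighbours lies in an $H$-translate of $D$.

By (1) applied to $H$, the triple $(m_1,m_2,m_3)$ arises from the standard triple by repeatedly conjugating one member by an element of another. Each step multiplies one side of the triangle $z(m_1),z(m_2),z(m_3)$ by a scalar of modulus one and keeps an adjacent side fixed. So any two different sides have determinant of modulus $1$. Every vector defining the norm is a side of this triangle times a scalar of modulus one. This proves the first assertion.

Neighbours in $S'$ are neighbours in $S$, which gives $\|\cdot\|_S\le\|\cdot\|_{S'}$. A path to $D$ from a marked vertex outside $D$ enters $D$ at a marked vertex. Since the collapse is injective on $\Omega$, the image of $D$ in $S'$ contains only three marked vertices. So neighbours in $S$ are separated in $S'$ by at most one marked vertex. This gives the last inequality. ∎

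### An invariant that bounds area

Say that a marked vertex is *visible from $G_4$* if no other marked vertex lies between it and the vertex fixed by $G_4$. Two distinct visible vertices are neighbours. A vertex visible in an admissible collapse of $S$ is visible in $S$. The same statements hold for $G_5$.

For every $\psi\in\operatorname{POut}(G)$, choose marked vertices $m,m'$ of $T_\psi$ visible from $G_4,G_5$ respectively. Put
$$p(\psi)=z(m),\qquad q(\psi)=z(m'),\qquad\|\cdot\|_\psi=\|\cdot\|_{T_\psi}.$$

Suppose $\psi^{-1}\psi'$ is a generator from Theorem A. By Lemma 6, the norms $\|\cdot\|_\psi$ and $\|\cdot\|_{\psi'}$ differ by a factor of at most $2$. Comparing with a vertex visible in the common collapse gives $\|p(\psi')-p(\psi)\|_\psi\le3$, and likewise for $q$. By induction, if $\psi^{-1}\psi'$ has word length at most $r$, then
$$\|p(\psi')-p(\psi)\|_\psi\le3\cdot2^r,\qquad\|q(\psi')-q(\psi)\|_\psi\le3\cdot2^r. \tag{5}$$

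For a closed sequence $\psi_0,\dots,\psi_r=\psi_0$, put
$$\mathcal I=\frac12\sum_{i=0}^{r-1}\det\big(p(\psi_{i+1})-p(\psi_i),\ q(\psi_i)+q(\psi_{i+1})\big).$$
Each term changes sign when its step is reversed. The sum is unchanged if $q(\psi_0)$ is subtracted from every value of $q$. So by (5) and Lemma 6, $|\mathcal I|$ is bounded in terms of $r$ and the word lengths of the steps.

Now take any presentation with relators of bounded length, together with a homomorphism from its group to $\operatorname{POut}(G)$ sending the generators to elements of bounded length. The prefixes of a null word $w$ give a closed sequence, and hence a number $\mathcal I(w)$. Summing over the faces of a van Kampen diagram gives
$$|\mathcal I(w)|\le C\operatorname{Area}(w), \tag{6}$$
with $C$ independent of $w$. This applies to the presentations of Theorem A and to all finite presentations.

### Short words with large invariant

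Consider the group generated by $c_{1,2}(s_1^{-1})$, $c_{3,2}(s_3^{-1})$ and $c_{2,3}(s_2^{-1})$. Each of its elements $\eta$ preserves $H$ and fixes $G_1,G_4,\dots,G_n$ pointwise.

Let $M_\eta$ be the linear map sending each $z_i$ to the fixed point of $\eta(s_i)$. Then $M_\eta(h\cdot x)=\eta(h)\cdot M_\eta x$ for $h\in H$, and $\eta\mapsto M_\eta$ is a homomorphism. The three generators have matrices
$$\begin{pmatrix}\zeta_1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}\zeta_3&0\\1-\zeta_3&1\end{pmatrix},\qquad\begin{pmatrix}1&1-\zeta_2\\0&\zeta_2\end{pmatrix}.$$
The commutators of the first with the other two are nontrivial lower and upper unitriangular matrices. The product of their $r$-th powers has trace $2+r^2d$ with $d\ne0$. We can therefore fix $\eta$ such that $M=M_\eta$ has an eigenvalue of modulus $\kappa>1$.

For $x\in H$, let $a_x\in P$ act by $g\mapsto x^{-1}gx$ on $G_4$ and trivially on the other factors. Define $b_x$ in the same way using $G_5$. Every $a_x$ commutes with every $b_y$, and
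$$\eta a_x\eta^{-1}=a_{\eta(x)},\qquad\eta b_x\eta^{-1}=b_{\eta(x)}.$$

The resulting map $(H\times H)\rtimes\mathbb Z\to\operatorname{POut}(G)$ is injective. Indeed, suppose $a_xb_y\eta^r=\iota_g$. Looking at $G_1$ gives $g\in G_1$. Looking at $G_4$ then gives $g=x^{-1}\in\langle s_1\rangle$. So $M^r$ is a scalar of modulus one, and $r=0$. Now $g$ centralises $H$, so $g=x=y=1$.

For $\psi=a_xb_y\eta^r$, the vertices of $T_\psi$ fixed by $G_1$ and $x^{-1}G_4x$ are separated only by a vertex with trivial stabiliser. Hence $x\langle s_1\rangle x^{-1}$ is visible from $G_4$. The same argument applies to $G_5$. On this subgroup we may therefore choose
$$p(\psi)=x\cdot0,\qquad q(\psi)=y\cdot0.$$

For $j=2,3$, the commutator $t_j=[s_1,s_j]$ acts as translation by a nonzero multiple of $z_j$. For $t,t'\in\{t_2,t_3\}$ consider
$$w_k=(\eta^ka_t\eta^{-k})\,b_{t'}\,(\eta^ka_t^{-1}\eta^{-k})\,b_{t'}^{-1}.$$
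This is a null word of length $4k+4$ in five fixed elements of $P$. Adjoining these elements as generators does not change the equivalence class of the Dehn function.

Along $w_k$, the pair $(p,q)$ takes the successive values
$$(0,0),\quad(M^k(t\cdot0),0),\quad(M^k(t\cdot0),t'\cdot0),\quad(0,t'\cdot0),\quad(0,0).$$
Thus
$$\mathcal I(w_k)=-\det\big(M^k(t\cdot0),\,t'\cdot0\big).$$
As $t,t'$ vary, these numbers are fixed nonzero multiples of the four entries of $M^k$. One of them has modulus at least a positive constant times $\kappa^k$. By (6), this proves the lower bounds in Theorem C for $\operatorname{POut}(G)$.

Finally let $n\ge4$, and let $Q$ be $P$ or $\operatorname{PAut}(G)$. Extend automorphisms by the identity on a new factor to obtain $Q\to\operatorname{POut}(G*\mathbb Z/2)$. Let the new factor play the role of $G_5$.

The inner automorphism $\iota_{t'}$ of $G$ acts trivially on $\prod G_i$, so it lies in $P$ by (1). It commutes with every $a_x$, and it maps to the class of $b_{t'}$. Replacing $b_{t'}$ by $\iota_{t'}$ therefore turns $w_k$ into a null word of $Q$ with the same invariant. Applying (6) gives the remaining lower bounds. Automatic groups and CAT(0) groups are finitely presented with at most quadratic Dehn function, so part 2 of Theorem C follows. ∎

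## 6. The exponential upper bound

We treat parts 1 and 3 of Theorem C together. In part 1, put $X_i=G_i$. In part 3, put $X_i=G_i$ if $G_i$ is finite, and $X_i=\{1,x,x^{-1}\}$ if $G_i=\langle x\rangle$ is infinite. Let $|\cdot|$ be word length in $G$ with respect to $\bigcup X_i$.

We use the generators $c_{i,j}(x)$ with $x\in X_i$, together with $\Phi$ when $Q\ne P$. We use those relations of Theorem A that involve only these generators. In part 3 this is a finite presentation.

By (1), we may identify $\varphi\in P$ with the *basis* $(\varphi(G_1),\dots,\varphi(G_n))$. Its *size* is the least $N$ such that each $\varphi(G_i)$ is a conjugate of $G_i$ by an element of length at most $N$. The coordinates of $\theta(\varphi)$ then have length at most $N$.

### Trees over $T$

A *tree over $T$* is a $G$-tree $S$ with finitely many edge orbits in which every $G_i$ fixes a vertex. It comes with a base vertex $o$ and an equivariant map $\mu:S\to T$ sending edges to edges and $o$ to $1$.

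Its edge stabilisers are trivial. A nontrivial vertex stabiliser lies in a conjugate of some $G_i$, and so equals that conjugate. Call such vertices *special*.

The quotient $S/G$ is a tree, since $G$ is generated by elliptic elements. A *domain* is a lift of $S/G$ to a subtree containing $o$. By Bass–Serre theory, the stabilisers of the $n$ special vertices of a domain form a basis. We say that $S$ *carries* this basis.

**Lemma 7.** Any nonempty finite set of bases carried by $S$ is a simplex of $K$.

*Proof.* Regard $1,\dots,n$ as the special vertices of $S/G$, and $*$ as the image of $o$. Partition $Y_v$ according to the components of $(S/G)-\{v\}$. This gives a system $\sigma$: if $u$ lies between $a$ and $v$, then $v$ does not lie between $a$ and $u$.

Let $D,D'$ be distinct domains. Take an edge $e$ of $D$ outside $D'$, as close as possible to $o$. The corresponding edge of $D'$ is $ge$, where $g\ne1$ fixes the endpoint of $e$ nearer to $o$. Translate the branch of $D$ beginning with $e$ by $g$. The result is a domain sharing more edges with $D'$. Its basis is that of $D$ multiplied on the right by a move in $U_\sigma$. By induction, all carried bases lie in one coset of $U_\sigma$. ∎

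Label an edge $e$ by the element $\lambda(e)\in G$ for which $\mu(e)=(\lambda(e),i)$. At a special vertex over $gG_i$, the labels lie in $gG_i$, on which the vertex stabiliser acts simply transitively. Working outwards from $o$, we obtain a unique domain $D(S)$ whose edges at any one special vertex all have the same label. Let $\varphi_S$ be its basis. Note that $\varphi_T=1$.

The *width* of $S$ is the sum, over orbits of nonspecial vertices, of the diameter of the set of labels at that vertex, in the left-invariant word metric. Along a path from $o$ in $D(S)$, the label starts at $1$ and changes only at nonspecial vertices. Hence the size of $\varphi_S$ is at most the width of $S$.

A *fold* equivariantly identifies two distinct edges $e,e'$ that have a common vertex and the same image in $T$. The result is again a tree over $T$. We need three properties.

**(F1)** *A fold lowers the number of edge orbits by one.* This holds because $G$ acts freely on the edges of $T$. If no fold is possible, $\mu$ is injective, and hence an isomorphism. So a tree with $m$ edge orbits folds to $T$ in fewer than $m$ steps.

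**(F2)** *A fold does not increase width.* The two endpoints being identified lie in different orbits, since $S/G$ is a tree. If either is special, so is their image. Otherwise their label sets share the element $\lambda(e)$, so the diameter of the union is at most the sum of the two diameters.

**(F3)** *If $S'$ results from simultaneously performing folds that are available in $S$, then $S'$ carries $\varphi_S$.* For a folded pair $e,e'$, translate $e$ into $D(S)$. Then $e'$ also lies in $D(S)$. This is automatic if their common vertex is nonspecial, and otherwise it follows from $\lambda(e)=\lambda(e')$. So the image of $D(S)$ is a subtree with exactly one edge in each orbit. It is therefore a domain of $S'$, with the same basis.

By (F3) and Lemma 7, a folding sequence $(S_i)$ from $S$ to $T$ gives a path $(\varphi_{S_i})$ in $K$. We allow repeated vertices and degenerate triangles.

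**Lemma 8.** Suppose $S$ has at most $N$ edge orbits and width at most $N$. The paths given by any two folding sequences from $S$ to $T$ are homotopic across at most $2N^2$ triangles, whose vertices have size at most $N$.

*Proof.* Let the sequences be $(S_i)$ and $(S'_j)$. Let $S_{ij}$ be the quotient of $S$ obtained by making the identifications of both $S_i$ and $S'_j$. Increasing one index performs one fold or does nothing. Hence every $S_{ij}$ is a tree over $T$, of width at most $N$ by (F2). The last row and the last column of this grid consist of copies of $T$.

By (F3), $S_{i+1,j+1}$ carries the bases attached to all four corners of its grid square. By Lemma 7 they span a simplex. Divide each square into two triangles. ∎

### Filling loops

For $\varphi\in P$, let $m_k\in T$ be the vertex fixed by $\varphi(G_k)$. Let $D_\varphi$ be the convex hull of $1,m_1,\dots,m_n$. Put the group $\varphi(G_k)$ at $m_k$, and trivial groups elsewhere. The Bass–Serre tree $S_\varphi$ of this tree of groups is a tree over $T$ carrying $\varphi$.

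Fix a folding sequence from $S_\varphi$ to $T$. It gives a path $\gamma_\varphi=(\varphi,\varphi_{S_\varphi},\dots,1)$ in $K$.

**Lemma 9.** Suppose $\varphi$ and $\psi=\varphi c_{i,j}(x)$ have size at most $N$, where $N\ge1$. The loop formed by $\gamma_\varphi$, $\gamma_\psi$ and the edge $(\varphi,\psi)$ can be filled by $O(N^2)$ triangles whose vertices have size $O(N)$.

*Proof.* Wedge copies of the segments $[1,m_k]$, $k\ne j$, at $1$. Attach a copy of $[m_i,m_j]$ at the end of $[1,m_i]$. Call the resulting tree $D$, and put $\varphi(G_k)$ at each terminal point $m_k$ of these segments. This defines a tree $S$ over $T$ whose width and number of edge orbits are $O(N)$.

Folding edges within $D$ turns $D$ into its image $D_\varphi$. So $S$ folds to $S_\varphi$ through trees that all carry $\varphi$. Translating the last segment of $D$ by $\varphi(x)^{-1}\in\varphi(G_i)$ gives another domain of $S$, with basis $\psi$ and image $D_\psi$. So $S$ also folds to $S_\psi$ through trees that all carry $\psi$.

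Continue both sequences by the fixed sequences to $T$, and apply Lemma 8. By (F3) and Lemma 7, the two initial portions can be coned off to $\varphi$ and $\psi$ respectively, using $O(N)$ triangles. The triangle $(\varphi,\psi,\varphi_S)$ completes the filling. ∎

By (4), each triangle costs boundedly many relations (R1)–(R3), with entries of length $O(N)$. In part 3, we spell these entries as powers of generators. Each such relation then has area $O(N^2)$ in the finite presentation, since it only requires commuting and cancelling powers. Summing over the edges of a loop gives the following statement in both cases.

> **(7)** A null word of length $L$ in the generators of $P$, all of whose prefixes have size at most $N$, has area $O(LN^4)$.

Every generator is a $3$-Lipschitz map of $G$. So the basis determined by a word of length $\ell$ has size at most $3^\ell$. This proves the upper bound for $P$.

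For a null word in $\operatorname{PAut}(G)$, use (R4) to move the letters from $\Phi$ to the right, merging them as they meet. This costs a number of relations linear in the length. It leaves a null word in $P$ whose prefixes determine the same bases. So (7) holds for $\operatorname{PAut}(G)$ as well.

Finally, let $w$ be a null word of length $\ell$ in $\operatorname{POut}(G)$. In $\operatorname{PAut}(G)$ it represents some $\iota_g$. Choose a nontrivial $x\in X_i$, where the reduced word for $g$ does not end in $G_i$. Then $2|g|+1=|gxg^{-1}|\le3^\ell$.

Using (2), append $|g|$ relators (R5) to $w$, cancelling a geodesic spelling of $g$ one generator at a time. The result is a null word in $\operatorname{PAut}(G)$ of length $O(3^\ell)$. Each new prefix is some $\iota_{g'}$ with $|g'|\le|g|$, followed by at most $n$ generators. So all prefixes have size $O(3^\ell)$. By (7), the area of $w$ is $O(3^{5\ell})$.

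Together with Section 5, this proves Theorem C. ∎
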